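\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ov}{\overline}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

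\begin{document}

\title[Cuspidal divisors and the winding quotient]{Cuspidal divisors and the winding quotient of $J_1(N)$:\\ Merel's theorem over $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_e$ be the largest quotient of $J_1(N)$ of analytic rank zero. We prove that if $N$ is large in terms of $d$, then an effective divisor of degree $d$ on $X_1(N)$, with arbitrary complex coordinates, has torsion class in $J_e$ only if it is cuspidal. Merel's uniform boundedness theorem is the case of divisors defined over $\Q$. For large prime $N$ we also prove that the map from the $d$-th symmetric power of $X_1(N)$ to $J_e$ is a formal immersion at every point, cuspidal or not, in every characteristic prime to $6N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For an integer $N\geq 5$, let $X_1(N)$ be the modular curve over $\Q$ whose non-cuspidal points are the pairs $(E,P)$ of an elliptic curve and a point of order $N$, and let $J_1(N)$ be its Jacobian. A divisor is \emph{cuspidal} if it is supported on the cusps. By the theorem of Manin and Drinfeld, a cuspidal divisor of degree $0$ has torsion class.

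Ogg predicted that the cusps account for the rational torsion of $J_0(p)$ when $p$ is prime, and for the rational points of $X_1(N)$ when the genus is positive. Mazur proved both predictions \cite{M77}, and both have since been extended. On the side of the Jacobians, Guo, Yang, Yoo and Yu \cite{GYYY} showed that every rational cuspidal class on $X_0(p^2M)$, with $M$ squarefree, contains a rational cuspidal divisor. The two conjectures behind their work have now been proved at all levels.

\begin{thm}[{Najman, Nie, Wei, Zhu and Zou \cite[Th.~1.1 and 1.2]{NNWZZ}}]
Every rational torsion point of $J_0(N)$ or $J_1(N)$ is the class of a Galois-stable cuspidal divisor.
\end{thm}

On the side of the curves, we have uniform boundedness.

\begin{thm}[Merel \cite{Me96}]\label{thm:merel}
If $N$ is large in terms of $d$, then every effective $\Q$-rational divisor of degree at most $d$ on $X_1(N)$ is cuspidal.
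\end{thm}

Points on the curve are tied to torsion by the winding quotient. Let $S_e\subset S_2(\Gamma_1(N))$ be the span of the newforms $f$ of level dividing $N$ with $L(f,1)\neq 0$, together with their oldforms. The \emph{winding quotient} $J_e$ is the quotient of $J_1(N)$, with connected kernel, whose space of differentials is $S_e$. Fix a rational cusp $c_0$. For a divisor $D$, let $[D]_e$ be the image in $J_e$ of the class of $D-(\deg D)c_0$. Kato proved that $J_e(\Q)$ is finite \cite[Cor.~14.3]{Ka04}. Hence $[D]_e$ is torsion for every rational divisor $D$.

In this paper we ask which divisors over $\C$ have this property. As far as we know, earlier results concern the following cases.
\begin{enumerate}
\item The divisor is rational. This is Theorem \ref{thm:merel}.
\item The divisor is defined over $\Q_\ell$ and reduces to a suitable cuspidal divisor modulo $\ell$. This is the setting of the formal immersion criteria of Mazur \cite{M78}, Kamienny \cite{K92}, Merel \cite{Me96} and Parent \cite{Pa99}.
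\item The divisor is a single point, and its class is torsion in the whole Jacobian. For $X_0(p)$ this is the conjecture of Coleman, Kaskel and Ribet, proved by Baker \cite{Ba00} and Tamagawa \cite{Ta01}.
\end{enumerate}
Our main theorem needs no hypothesis on the field of definition or on the reduction.

\begin{thm}\label{thm:main}
For every $d\geq 1$ there is a constant $N_0(d)$ with the following property. Let $N\geq N_0(d)$ be an integer, and let $D$ be an effective divisor of degree at most $d$ on $X_1(N)_\C$. Then
\[
[D]_e \text{ is torsion}\iff D \text{ is cuspidal}.
\]
If $N$ is prime, the same holds when $D$ is the difference of two such divisors.
\end{thm}

With Kato's theorem this gives a new proof of Theorem \ref{thm:merel}, in which nothing has to reduce to a cusp. (For another recent proof, see \cite{Yap}.) It also has consequences that Theorem \ref{thm:merel} does not provide. The first says that Chabauty's method finds only cuspidal divisors, at every prime. The second applies to fields of any degree.

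\begin{cor}\label{cor:main}
\begin{enumerate}
\item Let $N\geq N_0(d)$, and let $\ell$ be any prime. The common zeros on $\Sym^d X_1(N)(\ov\Q_\ell)$ of the $\ell$-adic abelian integrals $D\mapsto\int_{dc_0}^{D}f$, for $f\in H^0(J_e,\Omega^1)$, are exactly the cuspidal divisors.
\item Let $N\geq N_0(1)$ be prime, and let $L/K$ be an extension of number fields. If $J_e(L)$ and $J_e(K)$ have the same rank, then every non-cuspidal point of $X_1(N)(L)$ is defined over $K$.
\end{enumerate}
\end{cor}

If a divisor is trivial in $J_1(N)$, then it is the divisor of a function, and gonality bounds apply. A divisor that is trivial only in $J_e$ gives no function. The usual substitute is a formal immersion at the cusps, where $q$-expansions turn the problem into one about Hecke operators. We prove the formal immersion property everywhere.

\begin{thm}\label{thm:immersion}
If $N$ is a prime that is large in terms of $n$, then the morphism
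\[
\Sym^n X_1(N)\to J_e,\qquad D\mapsto [D]_e,
\]
is unramified over $\Z[1/6N]$.
\end{thm}

We need some notation to state the result behind this.

\begin{notation}\label{nota}
\begin{itemize}
\item We write $X$ for the smooth proper model of $X_1(N)$ over $\Z[1/N]$, and $\omega$ for its Hodge bundle. We identify $\omega^2$ with $\Omega^1(\text{cusps})$. We take for $c_0$ a cusp at which the universal curve is an $N$-gon.
\item For a prime $r\nmid N$, put $T_r(E,P)=\sum_C(E/C,P)$, where $C$ runs over the subgroups of order $r$. Put $\dia a(E,P)=(E,aP)$. These operators act on divisors and on $J_e$, and by pullback on differentials.
\item For a divisor $D=\sum n_ix_i$, put $\|D\|=\sum|n_i|$.
\item Let $\cO=\Z[1/6N,\zeta_N]\subset\C$. Inside $H^0(X_\cO,\omega^2)$, let $\cS$ be the submodule of forms lying in $S_e$, and let $\cV$ be the submodule of forms lying in the sum of $S_e$ and the Eisenstein subspace.
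\item We write $k$ for an algebraic closure of the residue field of a maximal ideal of $\cO$, and $\ell$ for its characteristic.
\item A cusp is \emph{multiplicative} if $P$ lies on the identity component of the N\'eron polygon, and \emph{\'etale} if no nonzero multiple of $P$ does. A point of $X(k)$ is \emph{admissible} if it is non-cuspidal or is a cusp of one of these two kinds. If $N$ is prime, then every point is admissible.
\end{itemize}
\end{notation}

\begin{thm}\label{thm:separation}
Let $N$ be a prime power that is large in terms of $n$. Let $Z$ be an effective divisor of degree at most $n$ on $X_k$, supported on admissible points. Then the restriction map $\cV\otimes_\cO k\to H^0(Z,\omega^2)$ is surjective.
\end{thm}

The proof starts from a theorem of Borisov and Gunnells \cite{BG01}. It implies that $\cV$ contains the product of the slopes of any two chords through multiples of $P$. These slopes are values of a single rational function, so a failure of surjectivity gives an identity on a large cyclic group. A zero estimate, of the kind introduced by Masser and W\"ustholz \cite{MW81}, extends the identity to an algebraic group of positive dimension. There we refute it by looking at poles, in the spirit of Sinnott \cite{Si84}.

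To deduce Theorem \ref{thm:main}, we use the Eichler--Shimura relation to turn $D$ into a divisor whose reduction is zero. Derickx and Stoll \cite{DS} combine that relation with gonality for rational divisors. The use of Frobenius relations at two primes to remove all torsion is taken from Hrushovski's proof of the Manin--Mumford conjecture \cite{Hr01}. First-order $\ell$-adic arguments for that conjecture go back to Raynaud \cite{Ra83}.

The method has two limits. First, the zero estimate costs at least an exponential in $d$, so we do not improve the known numerical bounds in Merel's theorem. A linear bound for $N$ in Theorem \ref{thm:immersion} would give a linear bound for torsion primes in degree $d$, but we do not prove one. Second, we do not treat $X_0(N)$. There the statement would have to change, since the fixed points of the Atkin--Lehner involution of $X_0(p)$ are torsion in its winding quotient.

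In Section \ref{sec2} we construct elements of $\cV$ and prove Theorem \ref{thm:separation}. In Section \ref{sec3} we remove the Eisenstein series and prove Theorem \ref{thm:immersion}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec4}.

\section{Construction of modular forms of rank zero}\label{sec2}
Let $\cE\colon y^2=x^3+Ax+B$ be an elliptic curve over a $\Z[1/6]$-algebra. Let
\[
\lambda(z,w)=\frac{y(z)-y(w)}{x(z)-x(w)}
\]
be the slope of the chord through $z$ and $w$. The product $\lambda\cdot dx/2y$ does not depend on the equation. The function $\lambda$ is regular outside the divisors $z=0$, $w=0$ and $z+w=0$. If $T=-x/y$ is the usual parameter at the origin, then
\begin{equation}\label{eq:pole}
\lambda(z,w)+1/T(z)\ \text{ is regular along } z=0,\ w\neq0.
\end{equation}
On the Tate curve $\Gm/q^\Z$ with the differential $dz/z$, the addition law for the Weierstrass zeta function gives
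\begin{equation}\label{eq:tate}
\lambda(z,w)=\xi(zw)-\xi(z)-\xi(w),\qquad
\xi(z)=\frac{z+1}{2(z-1)}-\sum_{m,j\geq1}q^{mj}(z^j-z^{-j}).
\end{equation}
Here $\xi(qz)=\xi(z)-1$, and \eqref{eq:pole} also holds with $T=z-1$.

\begin{defn}
For $a,b\in\Z/N\Z$ with $a$, $b$ and $a+b$ nonzero, let $\lambda_{a,b}$ be the modular form of weight one given by $(E,P)\mapsto\lambda(aP,bP)\,dx/2y$.
\end{defn}

\begin{lem}\label{lem:forms}
Each $\lambda_{a,b}$ lies in $H^0(X_\cO,\omega)$, and each product $\lambda_{a,b}\lambda_{a',b'}$ lies in $\cV$.
\end{lem}
\begin{proof}
The form $\lambda_{a,b}$ is regular away from the cusps, and \eqref{eq:tate} shows that it is regular at the cusps. It equals $s_{a+b}-s_a-s_b$, where $s_a$ is the Eisenstein series of weight one with $q$-expansion $\xi(\zeta_N^a)$. The main theorem of \cite{BG01} says that, modulo Eisenstein series, the products $s_as_b$ span the space generated by the cuspidal eigenforms $f$ of weight $2$ on $\Gamma_1(N)$ with $L(f,1)\neq0$. This space lies in $S_e$.
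\end{proof}

\begin{lem}\label{lem:etale}
Let $u$ be a local parameter at an \'etale cusp of $X_k$, and let $n\geq1$. Trivialize $\omega$ there by $dz/z$. There is a set $\Xi\subset\Z/N\Z$, containing $0$ and having at most $2n-1$ elements, such that
\[
\lambda_{a,b}\equiv\pm\tfrac12 \pmod{u^n}\qquad\text{whenever } a,\,b,\,a+b\notin\Xi.
\]
\end{lem}
\begin{proof}
We may assume that $q=u^N$ and $P=u^\nu$, with $\nu$ prime to $N$. Let $\Xi$ consist of those $a$ for which $\nu a$ is congruent to an integer of absolute value less than $n$. For $n\leq j\leq N-n$ we have $\xi(u^j)\equiv-\frac12$ and $\xi(u^{j+N})\equiv-\frac32$ modulo $u^n$. Now apply \eqref{eq:tate}.
\end{proof}

The next lemma is our zero estimate. For a group $\cG$, let $\iota_1,\dots,\iota_4\colon\cG\to\cG^4$ be the inclusions of the factors.

\begin{lem}\label{lem:zero}
Let $\cG\subset\mathbf P^m$ be a smooth commutative algebraic group over $k$, and let $W\subset\cG^4$ be closed. Suppose that the closure of $\cG$ is cut out by forms of degree at most $e$. Suppose also that each set
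\begin{equation}\label{eq:slices}
\{g\in\cG: y+\iota_j(g)\in W\}\qquad(y\in\cG^4(k),\ 1\leq j\leq4)
\end{equation}
is cut out in $\cG$ by such forms. Let $\Gamma\subset\cG(k)$ be a finite subgroup with $\Gamma^4\subset W$. Then there is a connected algebraic subgroup $\cH$ such that
\[
(\Gamma+\cH)^4\subset W\quad\text{and}\quad[\Gamma:\Gamma\cap\cH]\leq e^m.
\]
\end{lem}
\begin{proof}
Let $W'=\bigcap_{\gamma\in\Gamma^4}(W-\gamma)$, and let $\Sigma=\{g\in\cG^4:g+W'\subset W'\}$. Since $W'$ is noetherian, the inclusion forces $g+W'=W'$. So $\Sigma$ is a closed subgroup. It contains $\Gamma^4$, and it lies in $W$ because $0\in W'$.

The group $\cG'=\bigcap_j\iota_j^{-1}(\Sigma)$ contains $\Gamma$ and satisfies $(\cG')^4\subset W$. It is an intersection of sets of the form \eqref{eq:slices}. By B\'ezout's inequality, a subset of $\mathbf P^m$ cut out by forms of degree at most $e$ has at most $e^m$ irreducible components. So $\cG'$ has at most $e^m$ components, and we take for $\cH$ its reduced identity component.
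\end{proof}

To handle non-reduced divisors we use the Verschiebung. Let $(E,P)$ be a non-cuspidal point of $X_k$ with local parameter $u$, and let $\cE$ be the universal curve over $R=k[u]/(u^m)$. Take $s\geq1$ with $\ell^s\geq m$. The $\ell^s$-th power map of $R$ factors through $k$, so $\cE^{(\ell^s)}$ is the constant curve $E^{(\ell^s)}\times R$. The iterated Verschiebung is therefore an isogeny
\[
V\colon E^{(\ell^s)}\times R\to\cE .
\]

\begin{lem}\label{lem:ver}
Let $g$ generate the cyclic group $(\ker V)(k)$. Write $1/(T\circ V)=\sum_{j<m}u^j\psi_j$, where the $\psi_j$ are rational functions on $E^{(\ell^s)}$. Then the orders of the poles of $\psi_0,\dots,\psi_{m-1}$ at $g$ are positive and strictly increasing.
\end{lem}
\begin{proof}
Write $T\circ V=\sum_j u^jh_j$. The $h_j$ are regular at $g$; let $\mu_j$ be the order of $h_j$ there. We have $\mu_0\geq1$, so we may assume that $m\geq2$. We claim that
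\begin{equation}\label{eq:mu}
2\mu_1<\mu_0 .
\end{equation}

Suppose first that $E$ is ordinary, so that $g$ has order $\ell^s$. If $\mu_1>0$, then the constant section $g$ lies in $\ker V$ modulo $u^2$, and hence generates it. Then $\cE$ is constant modulo $u^2$, and so is its point of order $N$. This is impossible, because $X$ is a fine moduli space and $u$ is a local parameter. So $\mu_1=0$.

Suppose next that $E$ is supersingular, so that $g=0$. Write $V=V_1\circ V'$, where $V_1\colon\cE^{(\ell)}\to\cE$ is the Verschiebung. Modulo $u^2$, the map $V'$ is constant and purely inseparable of degree $\ell^{s-1}$. In the Frobenius twist of the parameter $T$, the power series $T\circ V_1$ has order $\ell$ modulo $u$. Its linear coefficient is the Hasse invariant, which has a simple zero by Igusa's theorem. Hence $\mu_0=\ell^s$ and $\mu_1=\ell^{s-1}$. This proves \eqref{eq:mu}.

Now expand
\[
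\frac1{T\circ V}=\frac1{h_0}\sum_{i\geq0}\Bigl(-\sum_{e\geq1}u^e\,\frac{h_e}{h_0}\Bigr)^i .
\]
For $e\geq2$, the pole of $h_e/h_0$ has order at most $\mu_0$, and $\mu_0<e(\mu_0-\mu_1)$ by \eqref{eq:mu}. So the pole of $\psi_j$ has order exactly $\mu_0+j(\mu_0-\mu_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
Let $N$ be a power of $p$. Suppose that a nonzero linear form $v$ on $H^0(Z,\omega^2)$ kills $\cV$. Write $Z=\sum n_ix_i$, and let $R_i=k[u]/(u^{n_i})$ be the local ring of $Z$ at $x_i$. At a multiplicative cusp we take $u=q$. Trivialize $\omega$ over each $R_i$, by $dx/2y$ or by $dz/z$. Then $v$ is a family of linear forms $v_i\colon R_i\to k$. After shrinking $Z$, we may assume that
\begin{equation}\label{eq:top}
v_i(u^{n_i-1})\neq0\quad\text{for all } i .
\end{equation}
Let $I$ be the set of $i$ such that $x_i$ is not an \'etale cusp. The Atkin--Lehner involution $w_N$ of $X_\cO$ preserves $\cV$, and it exchanges the \'etale and the multiplicative cusps. So we may assume that $I$ is not empty.

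\medskip
\noindent\emph{Step 1: extension to an algebraic group.}
For $i\in I$, we define a group $\cG_i$ over $k$, a quotient $E_i$ of it, and a point $P_i\in\cG_i(k)$ of order $N$.
\begin{itemize}
\item If $x_i$ is non-cuspidal, let $(\cE_i,P_i)$ be the universal pair over $R_i$. Let $\cG_i$ be the Weil restriction of $\cE_i$ to $k$, and let $E_i$ be the special fiber of $\cE_i$.
\item If $x_i$ is a multiplicative cusp, let $\cG_i=E_i=\Gm$, and let $P_i$ be the corresponding root of unity.
\end{itemize}
We write all these groups additively. Let $\lambda_i$ be the $R_i$-valued slope function on $\cG_i^2$; in the second case it is \eqref{eq:tate} modulo $q^{n_i}$. Put $\cG=\prod_{i\in I}\cG_i$, and let $\Gamma$ be generated by $P=(P_i)$. Note that $\Gamma$ injects into each $E_i$.

Let $\Xi$ be the union of $\{0\}$ and the sets given by Lemma \ref{lem:etale} at the \'etale cusps of $Z$. It has at most $2n^2$ elements. Let $U\subset\cG^4$ be the open set of $(z,w,z',w')$ such that, for each $i\in I$, the images in $E_i$ of $z$, $w$, $z+w$, $z'$, $w'$ and $z'+w'$ avoid the image of $\Xi P$. The function
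\[
\Phi(z,w,z',w')=\sum_{i\in I}v_i\bigl(\lambda_i(z_i,w_i)\,\lambda_i(z_i',w_i')\bigr)
\]
is regular on $U$. By Lemmas \ref{lem:forms} and \ref{lem:etale}, its values on $U\cap\Gamma^4$ lie in the set
\[
\Theta=\Bigl\{\tfrac14\sum_{i\notin I}\pm v_i(1)\Bigr\},
\]
which has at most $2^n$ elements. Let $W$ be the complement in $\cG^4$ of $\{y\in U:\Phi(y)\notin\Theta\}$. Then $W$ is closed and contains $\Gamma^4$.

The group $\cG$ and the sets \eqref{eq:slices} are determined by the integers $n_i$, the Weierstrass coefficients of the $\cE_i$, the forms $v_i$, the set $\Theta$, at most $2n^2$ points on each $E_i$, and the point $y$. These data are parametrized by a scheme of finite type over $\Z[1/6]$ that depends only on $n$. Over this scheme $\cG$ is quasi-projective, and the sets \eqref{eq:slices} are fibers of closed subschemes. So Lemma \ref{lem:zero} applies with $m$ and $e$ depending only on $n$. For $N>e^m$ we obtain a connected subgroup $\cH$ with
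\[
(\Gamma+\cH)^4\subset W\quad\text{and}\quad\Gamma\cap\cH\neq0 .
\]

Choose $s\geq 1$ with $\ell^s\geq n$. If $x_i$ is non-cuspidal, let $G_i=E_i^{(\ell^s)}$. Let $V_i\colon G_i\to\cG_i$ be given by the iterated Verschiebung, and let $F_i\colon\cG_i\to E_i\to G_i$ be given by the iterated Frobenius. If $x_i$ is a multiplicative cusp, let $G_i=\Gm$, let $V_i$ be the identity, and let $F_i$ be multiplication by $\ell^s$. In both cases $V_iF_i=\ell^s$. Put
\[
F=(F_i),\qquad V=(V_i),\qquad H=F(\cH),\qquad G=F(\Gamma)+H .
\]
Let $Q$ be the generator of $F(\Gamma)$ with $V(Q)=P$.

The connected group $H$ contains a nonzero multiple of $Q$, so it maps onto each $G_i$. Hence $V^{-1}(U)$ is dense in $G^4$. Since $V(G)\subset\Gamma+\cH$, the function $\Phi\circ V$ takes its values in $\Theta$ there. So it is constant on each component of $G^4$.

Let $k(G^2)$ be the product of the function fields of the components of $G^2$, and put
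\[
L_i(z,w)=\lambda_i(V_iz_i,V_iw_i)\in R_i\otimes_k k(G^2).
\]
Let $\alpha$ and $\beta$ be $k$-linear forms on $k(G^2)$, extended $R_i$-linearly. If $\beta$ kills the locally constant functions, then we have shown that
\begin{equation}\label{eq:star}
\sum_{i\in I}v_i\bigl(\alpha(L_i)\,\beta(L_i)\bigr)=0 .
\end{equation}

\medskip
\noindent\emph{Step 2: principal parts.}
Fix $i_0\in I$. Let $K$ be the reduced identity component of the kernel of $H\to G_{i_0}$, and let $C=G/K$. The identity component $C^0$ is an elliptic curve or $\Gm$, and $C/C^0$ is a cyclic $p$-group. Let $I_0$ be the set of $i\in I$ such that $K\to G_i$ is trivial.

For $i\in I_0$ we get a homomorphism $\pi_i\colon C\to G_i$, which is an isogeny on $C^0$. Let $\varphi_i\colon C\to E_i$ be the composite of $V_i\pi_i$ with the projection to $E_i$. Let $\Lambda_i\subset C(k)$ be its kernel, and let $m_i$ be its inseparable degree.

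Take $g\in C(k)$, with local parameter $t$, and let $G_g$ be the fiber of $G\to C$ over $g$. Since $G\to C$ is smooth, $t$ is a local parameter along the prime divisor $G_g\times H$ of $G^2$. Let $\Psi_{i,g}$ be the principal part of $L_i$ along this divisor.

On the divisor, $w_i$ and $z_i+w_i$ are nonconstant. So is $z_i$ if $i\notin I_0$. Therefore $\Psi_{i,g}=0$ unless $i\in I_0$ and $g\in\Lambda_i$. In that case, by \eqref{eq:pole}, $\Psi_{i,g}$ is the principal part of $-1/(T\circ V_i\pi_i)$ at $g$. It lies in $R_i\otimes t^{-1}k[t^{-1}]$, and its reduction modulo $u$ has a pole of order exactly $m_i$. Each coefficient functional on $t^{-1}k[t^{-1}]$ extends to a linear form on all principal parts along the divisor. So we may use it as $\alpha$ or $\beta$ in \eqref{eq:star}.

Let $\Lambda$ be maximal for inclusion among the $\Lambda_i$, and let $I_1=\{i\in I_0:\Lambda_i=\Lambda\}$. We claim that
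\begin{enumerate}[(a)]
\item the group $\Lambda$ is cyclic if $C^0=\Gm$, and is generated by two elements otherwise; and
\item the integers $m_i$, for $i\in I_1$, are distinct.
\end{enumerate}
Granting the two claims, we derive a contradiction.

Suppose first that $C^0=\Gm$. Let $g$ generate $\Lambda$. By maximality, $\Psi_{i,g}=0$ for $i\notin I_1$. For $i\in I_1$, the coefficients of $\Psi_{i,g}$ lie in $k$. Let $i\in I_1$ have the largest $m_i$, and let $\beta$ be the coefficient of $t^{-m_i}$ at $g$. By (b) and \eqref{eq:star}, we have $v_i(\alpha(L_i))=0$ for every $\alpha$. So $v_i(\lambda_i(z,w))$ vanishes identically on $\Gm^2$.

If $n_i=1$, this contradicts \eqref{eq:top} at once. If $n_i>1$, then by \eqref{eq:tate} the coefficient of $z^{n_i-1}$ in the expansion of $\lambda_i$ at $z=\infty$ is $q^{n_i-1}(1-w^{n_i-1})$. This again contradicts \eqref{eq:top}.

Suppose next that $C^0$ is an elliptic curve. The $\ell$-primary part of $\Lambda$ lies in $C^0(k)$, so it is cyclic. By (a) we can choose generators $g$ and $g'$ of $\Lambda$, with $g'$ of order prime to $\ell$. For $i\in I_1$, the map $\pi_i$ sends $\Lambda$ onto the $\ell$-group of $k$-points of the kernel of $G_i\to E_i$. So $\pi_i(g)$ generates this group. By Lemma \ref{lem:ver}, the coefficient of the highest power of $t^{-1}$ in $\Psi_{i,g}$ is $c_iu^{n_i-1}$, with $c_i\in k^\times$.

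Let $M$ be the largest pole order of the $\Psi_{i,g}$ for $i\in I_1$, and let $I_2\subset I_1$ be the set of indices attaining it. In \eqref{eq:star}, take for $\alpha$ the coefficient of $t^{-M}$ at $g$, and let $\beta$ run over the coefficients at $g'$. An index contributes only if $\Lambda_i$ contains both $g$ and $g'$, that is, only if it lies in $I_1$. We get
\[
\sum_{i\in I_2}c_i\,v_i(u^{n_i-1})\,\bigl(\Psi_{i,g'}\bmod u\bigr)=0 .
\]
By \eqref{eq:top} and (b), the terms are nonzero and have poles of distinct orders. This is a contradiction. It remains to prove the claims.

\medskip
\noindent\emph{Proof of} (a). For a prime $r\neq p$ we have $\Lambda[r]\subset C^0[r]$. The rank of $C[p]$ exceeds that of $C^0[p]$ by at most one. Also, $C[p]$ contains the image of $(N/p)Q$, which does not lie in $\Lambda$. So for every prime $r$, the rank of $\Lambda[r]$ is at most that of $C^0[r](k)$.

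\medskip
\noindent\emph{Proof of} (b). For $i\in I_1$, the map $C/\Lambda\to E_i$ is bijective on points. So $C/\Lambda$ is connected, and this map is the Frobenius of degree $m_i$ followed by an isomorphism. It sends the image of $Q$ to the image of $P_i$. Hence $m_i$ determines $x_i$.
\end{proof}

\section{Criteria for formal immersions}\label{sec3}
In this section $N=p^b$ is a prime power. If $b>1$, let $\rho=\dia{1+N/p}$, an automorphism with $\rho^p=1$. Fix $r\in\{2,3\}$ different from $p$.

By a \emph{polar part} on $X_k$ we mean an element $v=(v_x)$ of $\bigoplus_x k(X)/\cO_{X,x}$. It pairs with a regular differential $f$ by
\[
(v,f)=\sum_x\Res_x(v_xf).
\]
We let $T_r$ and $\dia a$ act on polar parts by pullback and trace along the correspondences. This action is transposed to their action on differentials.

\begin{lem}\label{lem:hecke}
Let $N$ be large in terms of $n$. Let $v\neq0$ be a polar part supported on at most $n$ points, and let $\theta$ be a $k$-linear combination of diamond operators. Then $T_rv\neq\theta v$.
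\end{lem}
\begin{proof}
Suppose that $T_rv=\theta v$. Over each cusp the correspondence $T_r$ has two branches. The branches of one kind permute the cusps and multiply pole orders by $r$. Those of the other kind do not increase pole orders. Looking at a cuspidal pole of highest order, we see that $v$ has no pole at a cusp.

Let $\Sigma$ be the set of isomorphism classes of the pairs $(E,\Z P)$, for $(E,P)$ in the support of $v$. Take such a point $(E,P)$ and an isogeny $\psi\colon E\to E'$ of degree $r$, and suppose that $(E',\Z\psi P)\notin\Sigma$. Then $\theta v$, and hence $T_rv$, has no pole at $(E',\psi P)$.

The correspondence is \'etale away from the cusps. So the component of $T_rv$ at this point is a sum of $r+1$ terms, indexed by the subgroups of order $r$ of $E'$. The term indexed by the kernel of the dual of $\psi$ is nonzero, so another term is nonzero too. Thus $\psi$ extends to a cyclic isogeny of degree $r^2$ that ends in $\Sigma$.

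Start from a pair $(E,C)\in\Sigma$ and take $m$ such steps without backtracking, each of length one or two and each ending in $\Sigma$. There are at least $r$ choices at each step. We obtain at least $2^m$ isogenies with distinct kernels and with degrees dividing $r^{2m}$. At least $2^m/n$ of them end at the same element of $\Sigma$. Composing these with the dual of one of them, we get $2^m/n$ distinct endomorphisms of $E$ that preserve $C$ and have degree dividing $r^{4m}$.

If $\beta_1$ and $\beta_2$ are two of them, then $\beta_1\beta_2-\beta_2\beta_1$ kills $C$ and has degree at most $4r^{8m}$. So it is zero when $N>4\cdot3^{8m}$. The endomorphisms then lie in $\Z$ or in one imaginary quadratic order. Such a ring has at most $6(4m+1)^2$ elements of degree dividing $r^{4m}$. This is a contradiction if $m$ is chosen with $2^m>6n(4m+1)^2$.
\end{proof}

\begin{prop}\label{prop:tangent}
Let $N$ be large in terms of $n$. Let $Z$ be an effective divisor of degree at most $n$ on $X_k$, supported on admissible points, and let $v\in H^0(Z,\cO_X(Z)|_Z)$ be a polar part. If $b>1$, assume that $\sum_{j=0}^{p-1}\rho^jv=0$. If $(v,f)=0$ for all $f\in\cS$, then $v=0$.
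\end{prop}
\begin{proof}
Put $\delta=1$ if $b=1$, and $\delta=\rho-1$ if $b>1$. Let
\[
\eta=(T_r-1-r\dia r)(T_r-r-\dia r)\,\delta .
\]
The Eisenstein subspace is spanned by series attached to pairs of characters $(\chi_1,\chi_2)$, the product of whose conductors divides $N$. Such a series has character $\chi_1\chi_2$ and $T_r$-eigenvalue $\chi_1(r)+r\chi_2(r)$. If $\chi_1$ or $\chi_2$ is trivial, one of the first two factors of $\eta$ kills it. Otherwise $b>1$ and $\chi_1\chi_2$ is imprimitive, so $\delta$ kills it. Hence $\eta\cV\subset\cS$.

Suppose that $v\neq0$. Then $\delta v\neq0$: for $b>1$, the equality $\rho v=v$ would give $pv=0$. Applying Lemma \ref{lem:hecke} twice, we get $\eta v\neq0$.

Represent $v$ by a family $\tilde v$ of Laurent series at the points of $Z$. Then $\eta\tilde v$ is a family of Laurent series at admissible points. The number of these points and the orders of the poles are bounded in terms of $n$, and there is at least one pole. So $f\mapsto\sum_x\Res_x((\eta\tilde v)_xf)$ is a nonzero linear form on $H^0(Z',\omega^2)$, for a divisor $Z'$ of bounded degree supported on admissible points. Its value at $f\in\cV$ is $(v,\eta f)=0$. This contradicts Theorem \ref{thm:separation}.
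\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:immersion}]
It suffices to show that the tangent map is injective at each point $Z\in\Sym^nX(k)$. The tangent space there is $H^0(Z,\cO_X(Z)|_Z)$, and the tangent map to the Jacobian is given by the residue pairing.

The kernel of $J_1(N)\to J_e$ is an abelian variety, and $\ell>2$. By Raynaud's exactness theorem \cite[\S7.5, Th.~4]{BLR}, the differentials of $J_e$ over $\Z_\ell$ form a saturated submodule of those of $J_1(N)$. Hence
\begin{equation}\label{eq:kernel}
\ker\bigl(\text{tangent map at } Z\bigr)=\{v:(v,f)=0\text{ for all } f\in\cS\}.
\end{equation}
This description holds for every prime power $N$. For prime $N$ the right side is zero by Proposition \ref{prop:tangent}.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $N$ be large in terms of $n$, and let $\ell\nmid 6N$. Let $D$ be a divisor on $X$ over $\ov\Q_\ell$ with $\|D\|\leq n$. Then $D=0$ provided that all the following conditions hold:
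\begin{enumerate}
\item every point in the support of $D$ has admissible reduction;
\item the reduction of $D$ is the zero divisor;
\item $[D]_e=0$;
\item if $b>1$, then $\sum_{j=0}^{p-1}\rho^jD=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $D\neq0$, and write $D=D_+-D_-$ with effective divisors of disjoint support. By (2), they have the same degree $m$ and the same reduction $Z$. They are distinct points of $\Sym^mX$ over a complete discrete valuation ring with residue field $k$. Let $\varpi$ be a uniformizer, and let $e\geq1$ be the largest integer such that they agree modulo $\varpi^e$.

Their difference modulo $\varpi^{e+1}$ is $\varpi^ev$, for a nonzero tangent vector $v$ at $Z$. Explicitly, let $h_\pm$ be the distinguished polynomials that define $D_\pm$ in a residue disc. Then, up to sign, $v$ is the polar part of the reduction of $\varpi^{-e}(h_+/h_--1)$. For fixed $e$ this expression is additive in $D$. So (4) gives $\sum_j\rho^jv=0$ when $b>1$.

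By (3), the vector $v$ lies in the kernel \eqref{eq:kernel}. This contradicts Proposition \ref{prop:tangent}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}
For a prime $\ell\nmid N$, choose a place of $\ov\Q$ above $\ell$ and a Frobenius element $\sigma_\ell\in\Gal(\ov\Q/\Q)$ at that place. Put
\[
\Delta_\ell=T_\ell-\sigma_\ell-\ell\dia\ell\sigma_\ell^{-1}.
\]
This operator acts on divisors on $X_{\ov\Q}$ and on $J_e(\ov\Q)$. By the Eichler--Shimura relation, $\Delta_\ell D$ reduces to the zero divisor at the chosen place, for every $D$. Hence $\Delta_\ell$ maps $J_e(\ov\Q)$ into the kernel of reduction. In particular, it kills the torsion points of order prime to $\ell$.

\begin{lem}\label{lem:injective}
If $\Delta_\ell D$ is cuspidal, then $D$ is cuspidal.
\end{lem}
\begin{proof}
Removing the cuspidal part, we may assume that no cusp occurs in $D$ and that $\Delta_\ell D=0$. The Galois and diamond translates of $D$ span a finite-dimensional space, and this space is stable under $T_\ell$. So all the divisors $T_\ell^mD$ are supported on one finite set.

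We define a depth function on each component of the $\ell$-isogeny graph of elliptic curves over $\ov\Q$. A component without complex multiplication is a tree, and the depth is the distance from a chosen vertex. On the other components, the depth is the $\ell$-adic valuation of the conductor of the endomorphism ring. The following facts are standard in both cases.
\begin{itemize}
\item An $\ell$-isogeny changes the depth by at most one.
\item Every curve has an $\ell$-isogeny that increases the depth.
\item A curve of positive depth has exactly one subgroup of order $\ell$ whose quotient has smaller depth.
\end{itemize}

Suppose that $D\neq0$. Let $x$ be a point of greatest depth $h$ in its support, and let $y$ be a point of depth $h+1$ in $T_\ell x$. Suppose that $y$ also occurs in $T_\ell x'$, where $x'$ has depth at most $h$. Then $\dia\ell x$ and $\dia\ell x'$ are both the quotient of $y$ by the unique subgroup that lowers the depth. So $x'=x$.

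Hence $y$ occurs in $T_\ell D$. By induction, $T_\ell^mD$ contains a point of depth $h+m$ for every $m$. This is a contradiction.
\end{proof}

For a prime $p$, fix distinct primes $\ell_1,\ell_2\in\{5,7,11\}$ different from $p$. From now on, reduction means reduction at the chosen place above $\ell_1$, and $\sigma=\sigma_{\ell_2}$.

\begin{prop}\label{prop:primepower}
For every $d$ there is a constant $N_1(d)\geq5$ with the following property. Let $N=p^b\geq N_1(d)$, and let $D$ be a divisor of degree $0$ on $X_{\ov\Q}$ with $\|D\|\leq2d$. Assume that
\begin{enumerate}
\item the points of $D$, $\sigma D$ and $\sigma^{-1}D$ have admissible reduction;
\item if $b>1$, then $\sum_{j=0}^{p-1}\rho^jD=0$.
\end{enumerate}
If $[D]_e$ is torsion, then $D$ is cuspidal.
\end{prop}
\begin{proof}
Let $D'=\Delta_{\ell_1}\Delta_{\ell_2}D$, so that $\|D'\|\leq24^2\cdot2d$. We check the four conditions of Corollary \ref{cor:rigid} for $D'$.

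A point $(E,P)$ reduces to a cusp exactly when $E$ is a Tate curve. The kind of cusp is then determined by the order of $\Z P\cap\mu_N$. This order is unchanged by isogenies of degree prime to $p$, by diamond operators, and by the decomposition group. So the first condition follows from (1).

The second condition is the Eichler--Shimura relation. For the third, note that $\Delta_{\ell_2}[D]_e$ has order a power of $\ell_2$, so $\Delta_{\ell_1}$ kills it. The fourth follows from (2), since $\rho$ commutes with both operators.

Therefore $D'=0$. Applying Lemma \ref{lem:injective} twice, we see that $D$ is cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D$ is cuspidal, then $[D]_e$ is torsion by the theorem of Manin and Drinfeld.

For the converse we may assume that $D$ is defined over $\ov\Q$. Indeed, write $D=\sum n_ix_i$. The tuples of distinct points $(x_i')$ with $[\sum n_ix_i']_e=[D]_e$, not all of them cusps, form a variety over $\ov\Q$. If it has a complex point, then it has an algebraic point.

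If $N\geq N_1(d)$ is prime, apply Proposition \ref{prop:primepower} to $D-(\deg D)c_0$. This proves both assertions for prime $N$.

For general $N$, suppose that $D$ is effective and not cuspidal, and that $[D]_e$ is torsion. We shall push $D$ forward along degeneracy maps. These maps are defined over $\Q$ and commute with the Hecke operators prime to $N$, so they induce maps of winding quotients. The image of $D$ is again effective, is not cuspidal, and has torsion class.

If $N$ has a prime factor $p\geq N_1(d)$, we push $D$ to $X_1(p)$ and get a contradiction. Otherwise, choose $b_0$ with $2^{b_0}\geq N_1(d)$, and put $B=b_0+d$. If $N$ is large enough, then it is divisible by a prime power $p^a$ with $a\geq(3d+1)B$. Pushing $D$ forward, we may assume that $N=p^a$.

For a pair $(E,P)$, let $C_i\subset\Z P$ be the subgroup of order $p^i$. For $i+b\leq a$ and $b\geq b_0$, define
\[
\pi_{i,b}\colon X_1(p^a)\to X_1(p^b),\qquad(E,P)\mapsto(E/C_i,\ p^{a-i-b}P).
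\]
We claim that
\begin{enumerate}[(a)]
\item there is an $i\leq a-B$ such that, for $b_0\leq b\leq B$, the images under $\pi_{i,b}$ of the points of $D$, $\sigma D$ and $\sigma^{-1}D$ have admissible reduction; and
\item for this $i$, there is a $b$ with $b_0<b\leq B$ such that $(\rho-1)\pi_{i,b}(D)$ is not cuspidal.
\end{enumerate}
Granting the claims, the divisor in (b) satisfies all the hypotheses of Proposition \ref{prop:primepower}. This is the desired contradiction.

\medskip
\noindent\emph{Proof of} (a). At most $3d$ of the points in question reduce to cusps. For each of them, define $c$ by $\Z P\cap\mu_N=C_c$. Its image under $\pi_{i,b}$ reduces to an \'etale cusp if $c\leq i$, and to a multiplicative cusp if $c\geq i+b$. Among the $3d+1$ disjoint open intervals $(i,i+B)$, with $i=0,B,\dots,3dB$, one contains none of the numbers $c$.

\medskip
\noindent\emph{Proof of} (b). Let $s_b$ be the number of non-cuspidal points in the support of $\pi_{i,b}(D)$, so that $1\leq s_b\leq d$. Let $b>b_0$. The map $\pi_{i,b-1}$ is $\pi_{i,b}$ followed by $(E,P)\mapsto(E,pP)$, and the latter is constant on the orbits of $\rho$.

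Moreover, $\rho$ fixes no non-cuspidal point, because a nontrivial automorphism of an elliptic curve fixes no point of order $p^{b-1}\geq5$. So if $(\rho-1)\pi_{i,b}(D)$ is cuspidal, then $s_{b-1}<s_b$. This cannot happen for all $d$ values of $b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The integrals in (1) are the coordinates of the logarithm of $[D]_e$. The kernel of the logarithm on $J_e(\ov\Q_\ell)$ is the torsion subgroup. So (1) follows from Theorem \ref{thm:main}, after embedding $\ov\Q_\ell$ in $\C$.

For (2), let $x\in X_1(N)(L)$ be non-cuspidal. A nonzero multiple of $[x]_e$ lies in $J_e(K)$. So $[\tau x-x]_e$ is torsion for every $\tau\in\Gal(\ov K/K)$. By Theorem \ref{thm:main}, the divisor $\tau x-x$ is cuspidal, and hence it is zero.
\end{proof}

\end{document}
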